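\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumitem,hyperref}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{sdef}[sthm]{Definition}
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{scor}[sthm]{Corollary}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sex}[sthm]{Example}
\newtheorem*{mthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}
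\title{Counting geometric branches in every dimension via tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give tight closure formulas for the number of geometric branches of an excellent local ring of prime characteristic, valid in every dimension and over every residue field. This answers a question of Dao, Maddox and Pandey, who treated curves. We show that the modules $0^*/0^F$ attached to local cohomology, with their Frobenius actions, determine the number of branches in dimension at most two and under Serre's condition $(S_3)$. In general they confine it to an explicit interval, and $(S_2)$ examples show that every value in this interval can occur. We also correct the formula for curves over imperfect fields.
\end{abstract}

\maketitle

\section{Introduction}

A geometric branch of a Noetherian local ring $(R,\mfm,k)$ is a minimal prime of its strict henselization $R^{sh}$. We write $b(R)$ for the number of these. In prime characteristic $p$, Dao, Maddox and Pandey \cite[Theorem~3.5]{DMP} showed that if $R$ is excellent, reduced and one-dimensional, and $k$ is perfect, then
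\begin{equation}\label{eq:DMP}
b(R)-1=\dim_k 0^*_{H^1_\mfm(R)}/0^F_{H^1_\mfm(R)}.
\end{equation}
They noted that the verbatim analogue fails for normal surfaces, and asked for an extension to higher dimension \cite[Remark~3.15]{DMP}. In this paper we give such extensions, and we determine how much the modules $0^*/0^F$ know about $b(R)$.

Our formulas use the \emph{stable rank} $\srk V$ of a finite length module $V$ with a Frobenius action $F$, which is the dimension of the $k$-span of $F^e(V/\mfm V)$ for $e\gg0$. If $k$ is perfect and $F$ is injective, this is just $\dim_kV$.

The first extension keeps the shape of \eqref{eq:DMP}. For an ideal $\mfa$, put $H=H^1_\mfm(R/\mfa)$ and
\[
W(\mfa)=0^{*_R}_H/(0^{*_R}_H\cap 0^F_H).
\]
Here $0^{*_R}_H$ is the tight closure of zero \emph{relative to $R$}, in the sense of Polstra and Quy \cite{PQ}, and $0^F_H$ is the part of $H$ that is nilpotent under the Frobenius of $R/\mfa$. Let $\Gamma(\mfa)$ be the graph whose vertices are the geometric branches that meet $V(\mfa)$ outside the closed point. Two branches are adjacent if they meet each other at such a point.

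\begin{mthm}[Theorem~\ref{thm:graph}, Corollary~\ref{cor:count}]
Let $(R,\mfm,k)$ be an excellent local ring of characteristic $p>0$, and suppose $\dim R/\mfa>0$. Then $W(\mfa)$ is a finite-dimensional $k$-vector space, and $\Gamma(\mfa)$ has $1+\srk W(\mfa)$ connected components.

In particular, let $R$ be reduced and equidimensional, let $\mfq=(x_1,\ldots,x_d)$ be a parameter ideal with $x_1$ in the conductor, and put $\mfa=(x_2,\ldots,x_d)$. Then $b(R)-1=\srk W(\mfa)$. If $k$ is perfect, then
\[
b(R)-1=\dim_kW(\mfa)=\len\bigl(\mfq^*/(\mfq^*\cap I)\bigr),
\]
where $I$ is the preimage in $R$ of the Frobenius closure of $(x_1)$ in $R/\mfa$.
\end{mthm}

The count also holds without equidimensionality, for a suitable curve $V(\mfa)$. For $d=1$ it is \eqref{eq:DMP}. For $\mfa=0$ and arbitrary $d$, the theorem counts the connected components of the punctured spectrum of $R^{sh}$, as does the formula of Singh and Walther \cite{SW}. So these two results are the extreme cases of one statement. Graphs similar to $\Gamma(\mfa)$ are studied in \cite{NSW}.

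The inequality $\srk W(\mfa)\le b(R)-1$ says that tight closure over $R$ cannot separate pieces of a curve that lie on one branch of $R$. This is close to the special tight closure decomposition of Huneke and Vraciu \cite{HV}, extended by Epstein \cite{Eps}. It is also close to the theorem of Brenner and Steinbuch \cite{BS} that tight closure lies in axes closure in excellent normal rings with perfect residue fields. Our proof is different and rests on Chevalley's lemma.

The second extension involves no choice of curve. For an Artinian module $M$ with a Frobenius action, let $\beta_i(M)$ be the stable rank of the Koszul homology $H_i(\ux;M)$ on a system of parameters $\ux$. This number does not depend on $\ux$.

\begin{mthm}[Theorems~\ref{thm:quotient} and~\ref{thm:bounds}, Corollary~\ref{cor:S3}]
Let $R$ be an excellent, reduced local ring of characteristic $p>0$ and dimension $d\ge1$. Put $H^j=H^j_\mfm(R)$ and $N_j=0^*_{H^j}/0^F_{H^j}$. Then $b(R)=\sum_j\beta_j(H^j/0^*_{H^j})$, and
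\[
\sum_{j=1}^d\beta_{j-1}(N_j)-\sum_{j=2}^{d-1}\beta_{j-2}(N_j)\ \le\ b(R)-1\ \le\ \sum_{j=1}^d\beta_{j-1}(N_j).
\]
The two bounds agree if $d\le2$. If $R$ satisfies $(S_3)$, for instance if it is Cohen--Macaulay, or if $R$ is weakly $F$-nilpotent, then
\[
b(R)-1=\beta_{d-1}\bigl(0^*_{H^d_\mfm(R)}/0^F_{H^d_\mfm(R)}\bigr).
\]
\end{mthm}

The first equality is modeled on the classical fact that the lowest stalk of the intersection complex counts branches \cite{GM}. The link between $H^d/0^*_{H^d}$ and intersection homology is due to Blickle \cite{Bli}, building on Smith \cite{Smi97}, and is developed with perverse $\Fp$-sheaves in \cite{BBLSZ}. That dictionary guided us, but our proofs do not use it.

One would like an exact formula in terms of the $N_j$ alone, for all rings. No such formula exists, and the result above is the best possible.

\begin{mthm}[Theorem~\ref{thm:sharp}]
For all $p$, all $d\ge3$ and all $m\ge1$, there are excellent, reduced local rings $R_0,\ldots,R_m$ of dimension $d$ satisfying $(S_2)$, which have the same Frobenius modules $N_1,\ldots,N_d$ and satisfy $b(R_r)-1=r$. The bounds above are $0$ and $m$ for each of them.
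\end{mthm}

Finally, the stable rank is needed even for curves. For arbitrary $k$, \cite[Theorem~3.5]{DMP} asserts that the right side of \eqref{eq:DMP} equals $[\ell:k](b(R)-1)$, where $\ell$ is the residue field of the weak normalization. This requires a separability hypothesis; see Proposition~\ref{prop:dimone} and Example~\ref{ex:imperfect}.

\section{Preliminaries}

Throughout, $(R,\mfm,k)$ is a Noetherian local ring of prime characteristic $p$, and $q=p^e$. We write $R^\circ$ for the complement of the union of the minimal primes, and $\overline R$ for the normalization of a reduced ring. The symbolic power $\mfp^{(n)}$ of a prime $\mfp$ is the preimage of $\mfp^nR_\mfp$ in $R$.

\subsection{The strict henselization}\label{sub:sh}

We use the following standard facts; see \cite[\S18]{EGA} and \cite{Stacks}.

The ring $R^{sh}$ is a faithfully flat filtered colimit of \'etale $R$-algebras. Its fibers over $R$ are zero-dimensional, and $R^{sh}/\mfm R^{sh}=k^{\mathrm{sep}}$. If $R$ is reduced, then so is $R^{sh}$, and its normalization is $\overline R\otimes_RR^{sh}$. In that case $b(R)=\sum_i[K_i:k]_{\mathrm{sep}}$, where the $K_i$ are the residue fields of $\overline R$ at its maximal ideals.

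If $R$ is excellent, then so is $R^{sh}$ \cite{Gre}, and $\dim R^{sh}/P=\dim R/(P\cap R)$ for each minimal prime $P$ of $R^{sh}$. The completion of an excellent henselian local domain is a domain \cite[18.9.2]{EGA}. This has a well-known consequence, which goes back to Zariski.

\begin{slem}\label{lem:chevalley}
Let $(D,\mfm)$ be an excellent henselian local domain and $\mfp$ a prime of $D$. For every $N$, we have $\mfp^{(n)}\subset\mfm^N$ for $n\gg0$.
\end{slem}

\begin{proof}
Choose a prime $\mfp'$ of the domain $\widehat D$ lying over $\mfp$. The symbolic powers of $\mfp'$ intersect in zero. By Chevalley's lemma, they eventually lie in $\mfm^N\widehat D$. Now contract to $D$.
\end{proof}

\subsection{Frobenius modules}

A \textbf{Frobenius module} is an $R$-module $M$ with an additive map $F$ such that $F(r\eta)=r^pF(\eta)$. We write $0^F_M=\bigcup_e\ker F^e$, and call $M$ \textbf{nilpotent} if $M=0^F_M$. On a nilpotent module, $F-1$ is bijective. The module $M\otimes_RR^{sh}$ carries the action $\eta\otimes s\mapsto F(\eta)\otimes s^p$.

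\begin{sdef}
The \textbf{stable rank} $\srk V$ of a Frobenius module $V$ of finite length is the dimension of the $k$-span of $F^e(V/\mfm V)$ for $e\gg0$.
\end{sdef}

\begin{slem}\label{lem:srk}
Let $V$ be a Frobenius module of finite length.
\begin{enumerate}[label=(\alph*)]
\item The stable rank is unchanged by $-\otimes_RR^{sh}$.
\item If $k$ is separably closed, then $\srk V=\dim_{\Fp}\ker(F-1)$.
\item The stable rank is additive on short exact sequences, and it vanishes exactly on nilpotent modules.
\item If $F$ is injective, then $\mfm V=0$. If moreover $k$ is perfect, then $\srk V=\dim_kV$.
\end{enumerate}
\end{slem}

\begin{proof}
Part (a) holds because the span in the definition commutes with field extension. Since $F^e(\mfm V)\subset\mfm^qV$, the submodule $\mfm V$ is nilpotent. This gives the second half of (c). It also gives (d), since an injective $p$-linear map on a finite-dimensional space over a perfect field is bijective.

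Suppose $k$ is separably closed, and let $V'$ be the span of $F^e(V/\mfm V)$ for $e\gg0$. Then $F(V')$ spans $V'$, so $V'$ has a basis of fixed vectors by Lang's theorem \cite[Proposition~4.1.1]{Katz}. Both $\mfm V$ and $(V/\mfm V)/V'$ are nilpotent. This proves (b), and it shows that $F-1$ is surjective on $V$. Additivity now follows from (a), (b) and the snake lemma.
\end{proof}

For a Frobenius module $M$ and a sequence $\uy=y_1,\ldots,y_n$, the Koszul complex $K(\uy;M)$ has the Frobenius action
\[
\eta\, e_J\longmapsto \Bigl(\prod_{s\in J}y_s\Bigr)^{p-1}F(\eta)\,e_J\qquad(J\subset\{1,\ldots,n\}),
\]
which commutes with the differential.

\begin{sdef}
Let $M$ be an Artinian Frobenius module, which is naturally an $\widehat R$-module. Choose a sequence $\uy$ in $\mfm\widehat R$ such that $\widehat R/((\uy)+\ann_{\widehat R}M)$ has finite length. We set
\[
\beta_i(M)=\srk H_i(\uy;M).
\]
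\end{sdef}

\begin{slem}\label{lem:beta}
The number $\beta_i(M)$ is independent of $\uy$ and is unchanged by $-\otimes_RR^{sh}$. It equals $\beta_i(M/0^F_M)$, and it vanishes for $i>\dim\widehat R/\ann_{\widehat R}M$.
\end{slem}

\begin{proof}
The Koszul homology is Artinian and killed by $(\uy)+\ann M$, so it has finite length. For $z\in\mfm\widehat R$, the quotient $K(\uy,z;M)/K(\uy;M)$ is a shift of $K(\uy;M)$ with the action $z^{p-1}F$. The $e$-th iterate of this action is $z^{q-1}F^e$, which vanishes on homology for $e\gg0$. So adjoining $z$ to $\uy$ does not change the stable ranks. Two choices of $\uy$ can thus be compared through their concatenation.

Invariance under base change follows from flatness. The Koszul homology of $0^F_M$ is nilpotent, which gives $\beta_i(M)=\beta_i(M/0^F_M)$. For the vanishing, take $\uy$ to be a system of parameters modulo $\ann_{\widehat R}M$.
\end{proof}

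\subsection{Tight closure in local cohomology}

For an ideal $\mfa$, the map $r+\mfa\mapsto r^q+\mfa^{[q]}$ induces the relative Frobenius $F^e_R\colon H^j_\mfm(R/\mfa)\to H^j_\mfm(R/\mfa^{[q]})$.

\begin{sdef}[\cite{PQ}]
For $H=H^j_\mfm(R/\mfa)$, the \textbf{tight closure of zero relative to $R$} is
\[
0^{*_R}_H=\{\eta\in H\mid \text{there is } c\in R^\circ \text{ with } cF^e_R(\eta)=0\text{ for all }e\gg0\}.
\]
When $\mfa=0$ we write $0^*_H$.
\end{sdef}

For $\mfa=0$ and $j=\dim R$, this is the usual tight closure of zero. The Frobenius action $F$ of $R/\mfa$ preserves $0^{*_R}_H$, because $F^e_R(F\eta)$ is the image of $F^{e+1}_R(\eta)$. The ring $R$ is \textbf{weakly $F$-nilpotent} if $H^j_\mfm(R)$ is nilpotent for all $j<\dim R$.

\begin{slem}\label{lem:basechange}
The formation of $0^{*_R}_H$ and of $0^F_H$ commutes with $-\otimes_RR^{sh}$.
\end{slem}

\begin{proof}
Put $R'=R^{sh}$. Since $R'$ is ind-\'etale over $R$, the map $F^e_*R\otimes_RR'\to F^e_*R'$ is an isomorphism. So for $c\in R$, the linear map $cF^e_R\colon H\to F^e_*H^j_\mfm(R/\mfa^{[q]})$ base changes to the corresponding map for $R'$. Its kernel therefore commutes with base change. The same argument for the ring $R/\mfa$ treats $\ker F^e$, and hence $0^F_H$.

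As $H$ is Artinian, $\bigcap_{e\ge e_0}\ker(cF^e_R)$ is already a finite intersection, so it commutes with base change too. Now $0^{*_R}_H$ is the directed union of these intersections over $c\in R^\circ$ and $e_0$. We have $R^\circ\subset (R')^\circ$ by flatness. It remains to show that each $c'\in(R')^\circ$ divides an element of $R^\circ$.

If not, prime avoidance puts $c'R'\cap R$ inside a minimal prime $P$ of $R$. Then $P$ is the contraction of a prime of $R'$ containing $c'$. That prime is minimal, since the fibers are zero-dimensional. This is a contradiction.
\end{proof}

We quote the following results. Here $D^+$ is the integral closure of a domain $D$ in an algebraic closure of its fraction field.

\begin{sthm}\label{thm:known}
Let $(D,\mfm)$ be an excellent local domain of characteristic $p$ and dimension $n\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Every system of parameters of $D$ is a regular sequence on $D^+$ \cite{HH92}.
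\item The kernel of $H^n_\mfm(D)\to H^n_\mfm(D^+)$ is $0^*_{H^n_\mfm(D)}$ \cite{Smi94}.
\item If $c\ne0$ and $D_c$ is regular, then a power of $c$ kills $0^*_{H^n_\mfm(D)}$ and all $H^j_\mfm(D)$ with $j<n$.
\end{enumerate}
\end{sthm}

The first assertion of (c) is the existence of test elements \cite[Theorem~6.1]{HH94}, combined with \cite{Smi94}. The second follows from local duality, since $\widehat D$ is equidimensional and $\widehat D_c$ is regular.

\section{Relative tight closure and geometric branches}

\subsection{The graph of branches along a subscheme}

Recall that the vertices of $\Gamma(\mfa)$ are the minimal primes $P$ of $R^{sh}$ with $\dim R^{sh}/(P+\mfa R^{sh})>0$. Distinct vertices $P$ and $Q$ are adjacent if $\dim R^{sh}/(P+Q+\mfa R^{sh})>0$. The module $W(\mfa)$ is the image of $0^{*_R}_H$ in $H/0^F_H$, where $H=H^1_\mfm(R/\mfa)$. Frobenius acts injectively on it.

\begin{sthm}\label{thm:graph}
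Let $R$ be excellent and suppose $\dim R/\mfa>0$. Then $W(\mfa)$ is a finite-dimensional $k$-vector space, and the number of connected components of $\Gamma(\mfa)$ is $1+\srk W(\mfa)$. If $k$ is perfect, then $\srk W(\mfa)=\dim_kW(\mfa)$.
\end{sthm}

\begin{proof}
Let $U=V(\mfa)\setminus\{\mfm\}$, and let $\cO_q$ be the structure sheaf of $R/\mfa^{[q]}$ on $U$. Then $H^1_\mfm(R/\mfa^{[q]})$ is the cokernel of $R\to H^0(U,\cO_q)$. So the class $[u]\in H$ of a section $u$ of $\cO_1$ lies in $0^{*_R}_H$ if and only if there are $c\in R^\circ$ and $r_q\in R$ with
\begin{equation}\label{eq:formal}
cu^q=r_q\quad\text{in }H^0(U,\cO_q)\qquad\text{for all }q\gg0.
\end{equation}

\emph{Step 1: finiteness.} Assume \eqref{eq:formal}. Let $\mfp$ be a minimal prime of $\mfa$, so that $\mfp\in U$, and let $v\in\kappa(\mfp)$ be the value of $u$. We claim that $v$ is integral over $R/\mfp$.

As $c$ is nonzero in $R_\mfp$, we have $c\in\mfp^{(n)}\setminus\mfp^{(n+1)}$ for some $n\ge0$. The finite $R/\mfp$-module $G=\mfp^{(n)}/\mfp^{(n+1)}$ embeds in the $\kappa(\mfp)$-vector space $\mfp^nR_\mfp/\mfp^{n+1}R_\mfp$. For large $q$ we have $\mfa^{[q]}\subset\mfp^{n+1}$. Then \eqref{eq:formal} shows that $r_q\in\mfp^{(n)}$ and that $v^q\bar c=\bar r_q$ lies in $G$. Choose a linear functional $\phi$ on the vector space with $\phi(\bar c)\ne0$ and $\phi(G)\subset R/\mfp$. Then $\phi(\bar c)v^q\in R/\mfp$ for all $q\gg0$, which proves the claim.

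Put $C=R/\sqrt\mfa$. By the claim, the image of $0^{*_R}_H$ in $H^1_\mfm(C)$ lies in $(H^0(U,\cO_C)\cap\overline C)/C$. This module is $\mfm$-torsion, and it is finitely generated because $C$ is excellent. So it has finite length. The kernel of $H\to H^1_\mfm(C)$ is nilpotent, and hence $W(\mfa)$ has finite length. Lemma~\ref{lem:srk}(d) now gives all the assertions except the count of components.

\emph{Step 2: the fixed classes.} By Lemmas~\ref{lem:srk}(a) and~\ref{lem:basechange}, we may assume $R=R^{sh}$. Since $F-1$ is bijective on nilpotent modules, Lemma~\ref{lem:srk}(b) shows that $\srk W(\mfa)$ is the $\Fp$-dimension of the space of fixed classes in $0^{*_R}_H$.

If $[u]\in H$ is fixed, then $u^p-u$ comes from $R$. As $R$ is strictly henselian, $r\mapsto r^p-r$ is surjective on $R$, so we may arrange that $u^p=u$. In a local ring, the solutions of this equation are the elements of $\Fp$. Thus $u$ is a locally constant function $U\to\Fp$. The image of $R$ in $H^0(U,\cO_1)$ is a local ring, so $[u]=0$ exactly when $u$ is constant. Hence the fixed classes of $H$ are the locally constant functions $U\to\Fp$ modulo constants. Such a function is a section of every $\cO_q$, and \eqref{eq:formal} reads $cu=r_q$.

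\emph{Step 3: such a class $[u]$ lies in $0^{*_R}_H$ if and only if $u$ is constant on $U\cap V(P)$ for each minimal prime $P$.}

Suppose that $u=\lambda_P$ on $U\cap V(P)$ for each $P$, where we take $\lambda_P=0$ if this set is empty. Choose $c_P\notin P$ that kills a power of $P$. Then $c_P$ vanishes in $R_\mfp$ whenever $\mfp\not\supset P$. In particular, $c=\sum_Pc_P$ lies in $R^\circ$. At a point $\mfp\in U$, only the primes $P\subset\mfp$ contribute, and for these $\lambda_P=u(\mfp)$. So $cu=\sum_P\lambda_Pc_P$ in every stalk of every $\cO_q$. This is \eqref{eq:formal}.

Conversely, assume \eqref{eq:formal}. Let $\mfp_1,\mfp_2\in U\cap V(P)$, and put $\lambda_i=u(\mfp_i)$. In the excellent henselian domain $D=R/P$ we have
\[
r_q-\lambda_ic\in(\mfp_iD)^{(q)}\qquad(i=1,2).
\]
Subtracting and applying Lemma~\ref{lem:chevalley}, we find that $(\lambda_1-\lambda_2)c$ lies in $\bigcap_N\mfm^ND=0$. Since $c\notin P$, we get $\lambda_1=\lambda_2$.

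Finally, the sets $U\cap V(P)$ form a finite closed cover of $U$. So any function that is constant on each of them is locally constant. Such functions are the same as $\Fp$-valued functions on the set of components of $\Gamma(\mfa)$. Dividing by the constants gives the count.
\end{proof}

\subsection{Counting branches along a curve}

To count all branches, we choose $\mfa$ so that $\Gamma(\mfa)$ has $b(R)$ vertices and no edges.

\begin{sdef}
Let $R$ be excellent and reduced, of dimension $d\ge1$. Let $x\in\mfm\cap R^\circ$ satisfy $x\overline R\subset R$. An ideal $\mfa$ is \textbf{transversal to $x$} if $\mfa+(x)$ is $\mfm$-primary and every minimal prime of $R^{sh}$ is a vertex of $\Gamma(\mfa)$.
\end{sdef}

Transversal ideals always exist. If $R$ is equidimensional and $x,x_2,\ldots,x_d$ is a system of parameters, then $(x_2,\ldots,x_d)$ is transversal, because every branch has dimension $d$. In general, for each minimal prime $P$ of $R$, extend $x$ to a system of parameters $x,\uy_P$ of $R/P$. Then $\bigcap_P(P+(\uy_P))$ is transversal, by the equality of dimensions in \S\ref{sub:sh}.

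\begin{scor}\label{cor:count}
Let $\mfa$ be transversal to $x$. Put $\mfq=\mfa+(x)$ and
\[
I=\{z\in R\mid z^q\in(x^q)+\mfa\text{ for some }q\}.
\]
\begin{enumerate}[label=(\alph*)]
\item We have $b(R)-1=\srk W(\mfa)$.
\item We have $b(R)-1\le\len(\mfq^*/(\mfq^*\cap I))\le\len(\mfq^*/\mfq^F)$. The first inequality is an equality if $k$ is perfect.
\item We have $b(R)=1$ if and only if $\mfq^*\subset I$.
\end{enumerate}
\end{scor}

\begin{proof}
The ring $(R^{sh})_x$ is normal. So any two distinct branches meet only inside $V(x)$, and $\Gamma(\mfa)$ has no edges. This proves (a).

Here $\dim R/\mfa=1$, and $H$ is the cokernel of $R\to(R/\mfa)_x$. If $cz^q\in(x^q)+\mfa^{[q]}$, then $cF^e_R[z/x]=0$. So $z\mapsto[z/x]$ defines a map $\psi\colon\mfq^*\to W(\mfa)$, which kills $\mfq^*\cap I$. Conversely, suppose $\psi(z)=0$. Then for some $q$ and some $r\in R$, the element $z^q-rx^q$ lies in $H^0_\mfm(R/\mfa)$. This is a nilpotent ideal of $R/\mfa$, so a further Frobenius power shows that $z\in I$. Hence $\mfq^*/(\mfq^*\cap I)$ embeds in $W(\mfa)$.

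If $s\in\overline R$, then $xs\in R$ and $x(xs)^q=(xs^q)x^q\in(x^q)$. So $x\overline R\subset\mfq^*$. The submodule $V=\psi(x\overline R)$ consists of the classes of the elements of $\overline R\subset R_x$. It is stable under $F$, and its formation commutes with $-\otimes_RR^{sh}$. Over $R^{sh}$, every function in Step 3 above is the restriction of an $\Fp$-linear combination of idempotents of the normalization. So $V\otimes_R R^{sh}$ contains all the fixed vectors, and $\srk V=b(R)-1$. Thus
\[
b(R)-1\le\dim_kV\le\len(\mfq^*/(\mfq^*\cap I))\le\dim_kW(\mfa).
\]
The last term equals $b(R)-1$ when $k$ is perfect. Since $\mfq^F\subset \mfq^*\cap I$, this proves (b).

If $b(R)=1$, then $W(\mfa)$ is nilpotent and $F$ is injective on it, so $W(\mfa)=0$ for any $k$. Together with (b), this proves (c).
\end{proof}

In particular, the single equality $\mfq^*=\mfq^F$ forces $b(R)=1$. This sharpens the theorem that $F$-nilpotent rings are geometrically unibranched \cite[Theorem~3.1]{DMP}. Part (c) extends the one-dimensional equivalence of \cite[Corollary~3.6]{DMP} to all dimensions.

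\begin{srmk}
Excellence cannot be dropped from Theorem~\ref{thm:graph}. Let $k$ be algebraically closed of odd characteristic. Nagata \cite[Appendix, Example~7]{Nag} constructed a normal local domain $R$ containing elements $x,y,z$ such that
\[
\widehat R=k[[x,y,z]]/(z^2-(y+w)^2),\qquad 0\ne w\in xk[[x]].
\]
Thus $b(R)=1$. Take $\mfa=(y)$. The modules $H^1_\mfm(R/\mfa^{[q]})$ can be computed over $\widehat R$. There $u=z/(y+w)$ is a nonconstant function with values $\pm1$, and $zu=y+w$. So $[u]$ is a nonzero fixed class in $0^{*_R}_H$, although $\Gamma(\mfa)$ has only one vertex.
\end{srmk}

\subsection{Curves over imperfect fields}

For a reduced ring of dimension one, Theorem~\ref{thm:graph} with $\mfa=0$ gives $b(R)-1=\srk(0^*_H/0^F_H)$ over any residue field. The dimension of this space can be larger. The next computation follows \cite{DMP} except for its last step.

\begin{sprop}\label{prop:dimone}
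Let $R$ be excellent, reduced and one-dimensional, and put $H=H^1_\mfm(R)$. Let $(S,\mfn,\ell)$ be the weak normalization of $R$, and let $K_i$ be the residue fields of $\overline R$ at its maximal ideals. Then
\[
\dim_k0^*_H/0^F_H=\sum_i[K_i:k]-[\ell:k]\ \ge\ [\ell:k](b(R)-1).
\]
Equality holds if and only if every $K_i$ is separable over $\ell$.
\end{sprop}

\begin{proof}
We have $H=Q/R$, where $Q$ is the total ring of fractions. An element $u\in Q$ is integral if and only if there is $c\in R^\circ$ with $cu^q\in R$ for all $q\gg0$. So $0^*_H=\overline R/R$. By definition, $S$ consists of the $u$ with $u^q\in R$ for some $q$, so $0^F_H=S/R$.

The Jacobson radical of $\overline R$ has a power inside the conductor. It therefore lies in $S$ and equals $\mfn$. Hence $\overline R/S\cong(\prod_iK_i)/\ell$, which gives the dimension. Finally, $\ell/k$ is purely inseparable. So $[K_i:\ell]\ge[K_i:k]_{\mathrm{sep}}$, with equality exactly when $K_i/\ell$ is separable.
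\end{proof}

\begin{sex}\label{ex:imperfect}
Let $a\in k\setminus k^p$ and $R=k[[x,y]]/(x(y^p-ax^p))$. Then $\overline R=k[[y]]\times k(a^{1/p})[[x]]$, so $\ell=k$ and $b(R)=2$. Thus $[\ell:k](b(R)-1)=1$, whereas $\dim_k0^*_H/0^F_H=p$.
\end{sex}

\section{Branches and the modules $0^*/0^F$}

In this section $R$ is excellent and reduced, of dimension $d\ge1$. We abbreviate
\[
H^j=H^j_\mfm(R),\qquad Z_j=0^*_{H^j},\qquad N_j=Z_j/0^F_{H^j}.
\]
Note that $H^0=0$, and that $\beta_i(Z_j)=\beta_i(N_j)$ by Lemma~\ref{lem:beta}.

\subsection{The formulas}

For a minimal prime $P$ with $\dim R/P=n$, put $M_P=H^n_\mfm(R/P)/0^*_{H^n_\mfm(R/P)}$.

\begin{slem}\label{lem:decomp}
For each $j$, the natural map $H^j/Z_j\to\bigoplus_{\dim R/P=j}M_P$ is an isomorphism. Moreover, $\beta_i(Z_j)=0$ for $i\ge j$.
\end{slem}

\begin{proof}
Choose $c_0\in R^\circ$ with $c_0\prod_PR/P\subset R$, where $P$ runs over all minimal primes. Then $c_0$ kills the kernel and the cokernel of $\alpha\colon H^j\to\bigoplus_PH^j_\mfm(R/P)$.

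Put $Z'=\bigoplus_P0^*_{H^j_\mfm(R/P)}$. By Theorem~\ref{thm:known}(c), some $c_1\in R^\circ$ kills $Z'$, and $Z'$ contains $H^j_\mfm(R/P)$ whenever $j\ne\dim R/P$. Clearly $\alpha(Z_j)\subset Z'$. Conversely, if $\alpha(\eta)\in Z'$, then $c_0c_1F^e(\eta)=0$ for all $e\ge0$. So $Z_j=\alpha^{-1}(Z')$, and $c_0c_1Z_j=0$. This gives injectivity. Surjectivity holds because multiplication by $c_0$ is surjective on each $M_P$.

By local duality, $\dim\widehat R/\ann_{\widehat R}H^j\le j$, and every prime of dimension $j$ containing this annihilator is associated to $\widehat R$. Such a prime does not contain the nonzerodivisor $c_0c_1$. Hence $\dim\widehat R/\ann_{\widehat R}Z_j\le j-1$, and Lemma~\ref{lem:beta} applies.
\end{proof}

\begin{sthm}\label{thm:quotient}
The number of geometric branches of $R$ of dimension $j$ is $\beta_j(H^j/Z_j)$. In particular, $b(R)=\sum_j\beta_j(H^j/Z_j)$.
\end{sthm}

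\begin{proof}
By Lemmas~\ref{lem:beta} and~\ref{lem:basechange}, we may assume $R=R^{sh}$. By Lemma~\ref{lem:decomp}, it suffices to show that $\beta_n(M_P)=1$ when $D=R/P$ has dimension $n$.

Let $\uy$ be a system of parameters of $D$, and put $y=y_1\cdots y_n$. Then $H_n(\uy;M_P)=(0:_{M_P}\uy)$, with the action $y^{p-1}F$. By Theorem~\ref{thm:known}(a) and (b),
\[
(0:_{M_P}\uy)\subset(0:_{H^n_\mfm(D^+)}\uy)\cong D^+/(\uy)D^+,
\]
where $[s/y]$ corresponds to $s$. Under this isomorphism, $y^{p-1}F$ becomes $s\mapsto s^p$.

The ring $D^+$ is local because $D$ is henselian. So the fixed elements of $D^+/(\uy)D^+$ form the field $\Fp$. All of them come from $M_P$, since $[1/y]$ does. Now apply Lemma~\ref{lem:srk}(b).
\end{proof}

To pass from the quotients $H^j/Z_j$ to the submodules $Z_j$, we use a complex whose cohomology modules are the $Z_j$. It is a variant of the tight closure truncation of local cohomology from \cite{BMS,MQ}.

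\begin{sthm}\label{thm:bounds}
We have
\[
0\ \le\ \sum_{j=1}^d\beta_{j-1}(N_j)-(b(R)-1)\ \le\ \sum_{j=2}^{d-1}\beta_{j-2}(N_j).
\]
\end{sthm}

\begin{proof}
Again we may assume $R=R^{sh}$. Let $\ux$ be a system of parameters. Let $\check C$ be the \v Cech complex $R\to\bigoplus_i R_{x_i}\to\cdots$, with its natural Frobenius action.

Fix a minimal prime $P$, and put $n=\dim R/P$. Consider the subcomplex of $\check C\otimes R/P$ formed by all terms of degree less than $n$, together with the cocycles of degree $n$ whose classes lie in $0^*_{H^n_\mfm(R/P)}$. It is stable under $F$. The quotient $L_P$ vanishes in degrees less than $n$, and its only cohomology is $M_P$, in degree $n$. Put
\[
L=\bigoplus_PL_P,\qquad \mathcal T=\operatorname{Cone}(\check C\to L)[-1].
\]
These are bounded complexes of Frobenius modules. By Lemma~\ref{lem:decomp}, $H^j(\mathcal T)=Z_j$.

For such a complex $X$, let $h^n(X)$ be the $n$-th cohomology of the total complex of $K(\ux;X)$, with $K_i$ placed in degree $-i$. There is an exact sequence of Frobenius modules
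\begin{equation}\label{eq:les}
h^0(\mathcal T)\to h^0(\check C)\to h^0(L)\to h^1(\mathcal T)\to h^1(\check C).
\end{equation}
The Koszul complex is acyclic on each $R_{x_{i_1}\cdots x_{i_s}}$ with $s\ge1$. So $h^n(\check C)=H_{-n}(\ux;R)$. Thus $h^1(\check C)=0$, and $h^0(\check C)=R/(\ux)$ has stable rank $1$. Also $h^0(L)=\bigoplus_PH_{\dim R/P}(\ux;M_P)$ has stable rank $b(R)$, by Theorem~\ref{thm:quotient}.

Now consider the spectral sequence of finite length Frobenius modules
\[
E_2^{-i,j}=H_i(\ux;Z_j)\ \Longrightarrow\ h^{j-i}(\mathcal T).
\]
By Lemma~\ref{lem:decomp}, all terms of total degree at most $0$ are nilpotent. In particular, $h^0(\mathcal T)$ is nilpotent, and \eqref{eq:les} gives
\[
\srk h^1(\mathcal T)=b(R)-1.
\]

The terms of total degree $1$ are the $E_2^{-(j-1),j}$, and their stable ranks add up to $\sum_j\beta_{j-1}(N_j)$. The differentials entering them have nilpotent sources. The differentials leaving them lower $j$, so they land in subquotients of the $E_2^{-(j-2),j}$ with $2\le j\le d-1$. By additivity, the total stable rank lost in passing from $E_2$ to $E_\infty$ lies between $0$ and $\sum_{j=2}^{d-1}\beta_{j-2}(N_j)$.
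\end{proof}

\begin{scor}\label{cor:S3}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $R$ satisfies $(S_3)$ or is weakly $F$-nilpotent, then $b(R)-1=\beta_{d-1}(N_d)$.
\item If $d=2$, then $b(R)-1=\srk N_1+\beta_1(N_2)$.
\end{enumerate}
\end{scor}

\begin{proof}
If $R$ is weakly $F$-nilpotent, then $N_j=0$ for $j<d$. If $R$ satisfies $(S_3)$, then $\widehat R$ is equidimensional and satisfies $(S_3)$. By local duality, for each $j<d$, either $H^j=0$ or $\dim\widehat R/\ann_{\widehat R}H^j\le j-3$. So in both cases $\beta_{j-1}(N_j)=\beta_{j-2}(N_j)=0$ for $j<d$. This proves (a).

For (b), the right-hand sum in Theorem~\ref{thm:bounds} is empty. Also $\beta_0(N_1)=\srk N_1$, because $N_1=W(0)$ has finite length.
\end{proof}

Concretely, choose $y_2,\ldots,y_d\in\mfm$ generating an $\mfm$-primary ideal modulo the annihilator of $N_d$. Then $\beta_{d-1}(N_d)$ is the stable rank of $(y_2\cdots y_d)^{p-1}F$ on $(0:_{N_d}(y_2,\ldots,y_d))$. For the normal surface in \cite[Remark~3.15]{DMP}, the module $N_2$ is nonzero but has finite length. So $\beta_1(N_2)=0$, in agreement with $b(R)=1$.

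The next example shows that the module structure of $N_d$ would not be enough without the Frobenius action.

\begin{sex}
Let $p$ be odd, and let $R$ be the quotient of $k[[x,y,z]]$ by $y^2-x^2z$ or by $y^2-x^2$. In both cases $\overline R$ is regular, and $\overline R/R$ is the free $k[[z]]$-module on $t=y/x$. We have $F(t)=z^{(p-1)/2}t$ in the first case and $F(t)=t$ in the second. It follows that in both cases
\[
N_2=H^1_\mfm(\overline R/R)=\bigoplus_{i\ge1}k\,tz^{-i}.
\]
The operator $z^{p-1}F$ kills $tz^{-1}$ in the first case and fixes it in the second. So Corollary~\ref{cor:S3} gives $b(R)=1$ and $b(R)=2$, respectively.
\end{sex}

\subsection{Sharpness}

We now show that Theorem~\ref{thm:bounds} cannot be improved, and that $(S_3)$ cannot be weakened to $(S_2)$ in Corollary~\ref{cor:S3}.

\begin{sthm}\label{thm:sharp}
Let $k$ be algebraically closed of characteristic $p$, and let $d\ge3$ and $m\ge1$. There are reduced, equidimensional local rings $R_0,\ldots,R_m$ of dimension $d$, essentially of finite type over $k$ and satisfying $(S_2)$, with a common quotient $D$, such that:
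\begin{enumerate}[label=(\alph*)]
\item for each $j$, the ring $R_r$ acts on $N_j(R_r)$ through $D$, and this Frobenius $D$-module is independent of $r$ up to isomorphism;
\item both sums in Theorem~\ref{thm:bounds} equal $m$;
\item $b(R_r)=r+1$.
\end{enumerate}
\end{sthm}

\begin{proof}
We construct graded rings and then localize at the homogeneous maximal ideal. We begin with $d=3$.

\emph{Two cones.} Let $E$ be an ordinary elliptic curve over $k$, and let $\mathcal L$ be a line bundle of degree $3$ on $E$. Put
\[
T=\bigoplus_{n\ge0}H^0(\PP^1\times\PP^1,\cO(2mn,n)),\qquad
Y=\bigoplus_{n\ge0}H^0(E\times\PP^1,\mathcal L^n\boxtimes\cO(n)).
\]
These are three-dimensional normal domains with isolated singularities. By the K\"unneth formula, $H^2_\mfm(T)=0$, and $H^2_\mfm(Y)=H^1(E,\cO_E)$ lies in degree zero. Frobenius is bijective on the latter, since $E$ is ordinary.

For both rings, $H^3_\mfm$ lies in negative degrees. Frobenius is injective on it, because both surfaces are Frobenius split. So a nonzero $F$-stable submodule of $H^3_\mfm$ has elements with components of arbitrarily negative degree. On the other hand, $0^*_{H^3_\mfm}$ has finite length by Theorem~\ref{thm:known}(c). Hence $0^*_{H^3_\mfm}=0$ for both $T$ and $Y$.

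\emph{Gluing.} Let $B=k[u,v]$ and $\mfn=(u,v)$. Restriction to a fiber $\{a\}\times\PP^1$ gives a graded surjection from $T$, or from $Y$, onto $B$. Fix $0\le r\le m$ and put $S=T\times Y^r$.

Define surjections $\pi_i,\pi'_i\colon S\to B$ for $1\le i\le m$ as follows. For $i\le r$, the map $\pi'_i$ is restriction to a fiber in the $i$-th copy of $Y$. The other $2m-r$ maps are restrictions to distinct fibers in $T$. By interpolation on $\PP^1$, the $2m$ maps together are surjective onto $B^{\oplus 2m}$ in each positive degree. Let
\[
R=\{f\in S\mid \pi_i(f)=\pi'_i(f)\text{ for all }i\}.
\]
This is a graded ring whose degree zero part is $k$. The map $(\pi_1,\ldots,\pi_m)$ sends it onto the subring $D=k\oplus\mfn^{\oplus m}$ of $B^{m}$, which does not depend on $r$. The differences $\pi_i-\pi'_i$ give an exact sequence of graded Frobenius $R$-modules
\begin{equation}\label{eq:glue}
0\to R\to S\to B^{\oplus r}\oplus\mfn^{\oplus(m-r)}\to0,
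\end{equation}
where $R$ acts on the $i$-th summand through $\pi_i$.

So $S$ is finite over $R$, and $R$ is a finitely generated $k$-algebra by the Artin--Tate lemma. The kernel of $R\to D$ is an ideal of $S$ containing a nonzerodivisor, so $S=\overline R$. Hence $R$ is reduced and equidimensional, and it has $r+1$ geometric branches at its homogeneous maximal ideal.

\emph{Local cohomology.} We have $H^1_\mfn(\mfn)=k$ in degree zero, and $H^2_\mfn(\mfn)=H^2_\mfn(B)$, which lies in negative degrees. By degrees, the map from $H^2_\mfm(S)$ to $H^2_\mfn(B)^{\oplus m}$ is zero. So \eqref{eq:glue} gives $H^0_\mfm(R)=H^1_\mfm(R)=0$, together with exact sequences
\begin{gather*}
0\to k^{m-r}\to H^2_\mfm(R)\to H^1(E,\cO_E)^{\oplus r}\to0,\\
0\to H^2_\mfn(B)^{\oplus m}\to H^3_\mfm(R)\to H^3_\mfm(S)\to0.
\end{gather*}
By the first sequence, $H^2_\mfm(R)$ is an $m$-dimensional space in degree zero with bijective Frobenius. It therefore has a basis of fixed vectors, and $N_2\cong k^m$ with the standard action. As $H^2_\mfm(R)$ has finite length, $R$ is Cohen--Macaulay on the punctured spectrum. It has depth $2$, so it satisfies $(S_2)$.

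In the second sequence, $H^2_\mfn(B)^{\oplus m}$ is stable under $F$ and killed by an element of $R^\circ$. So it lies in $Z_3$. It equals $Z_3$, because the tight closure of zero vanishes for $T$ and $Y$. Frobenius is injective on it, so $N_3\cong H^2_\mfn(B)^{\oplus m}$. This proves (a) and (c) for $d=3$.

\emph{Higher dimension.} Adjoining a variable $t$ preserves $(S_2)$ and the number of branches. We have $H^{j+1}_{(\mfm,t)}(R[t])=\bigoplus_{i\ge1}H^j_\mfm(R)t^{-i}$. Let $\eta=\sum_i\eta_it^{-i}$ and $c=\sum_lc_lt^l$. For $q>\deg_t c$, the equation $cF^e(\eta)=0$ says that $c_lF^e(\eta_i)=0$ for all $i$ and $l$. If $c\in R[t]^\circ$, then the ideal generated by the $c_l$ meets $R^\circ$, by prime avoidance. It follows that
\[
N_{j+1}(R[t])=\bigoplus_{i\ge1}N_j(R)t^{-i}.
\]
Adjoining $d-3$ variables to $R$ and to $D$ now gives (a) and (c) for every $d$.

For these rings, $N_d$ is a sum of $m$ top local cohomology modules of regular rings of dimension $d-1$. Likewise, $N_{d-1}$ is a sum of $m$ such modules for dimension $d-3$, and all other $N_j$ vanish. Let $A$ be a regular local ring of dimension $n$, with regular system of parameters $\uy$. The Koszul homology of $H^n_\mfm(A)$ on $\uy$ is concentrated in degree $n$, where it is spanned by the fixed class $[1/(y_1\cdots y_n)]$. So $\beta_{d-1}(N_d)=\beta_{d-3}(N_{d-1})=m$ and $\beta_{d-2}(N_{d-1})=0$. This proves (b).
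\end{proof}

\end{document}
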